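\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\grad}{\nabla}
\newcommand{\lap}{\Delta}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\euc}{{\operatorname{euc}}}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{corA}[thm]{Corollary}
\newtheorem{propA}[thm]{Proposition}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{question}{Question}

\title{The Sharp Rate of $d_p$ Stability for Yamabe Blow Up Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a complete orientable 3-manifold with non-negative scalar curvature and $H_2(M;\mathbb Z)=0$, whose $L^2$ Sobolev constant is within $\delta$ of the Euclidean one. We prove that the $d_p$ distance of $M$ is Euclidean up to an error of order $\sqrt{\delta\log p}+p\delta$. Our estimate is optimal for all large $p$ and all small $\delta$, even among scalar flat, asymptotically flat metrics on $\R^3$. This sharpens a theorem of Mazurowski and Yao, who proved qualitative convergence for such metrics with $p$ fixed. It follows that stability holds exactly when $p\delta\to0$, and that it fails for the Riemannian distance.
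\end{abstract}

\maketitle

\section{Introduction}

By the work of Yamabe, Trudinger, Aubin and Schoen, every conformal class on a closed manifold contains a metric of constant scalar curvature; see \cite{LP}. The key point is that the Yamabe constant of a conformal class lies strictly below that of the sphere, unless the class is round. In dimension three, Schoen \cite{Sch} proved this by multiplying the metric by the fourth power of the Green's function of the conformal Laplacian. Following Mazurowski and Yao \cite{MY}, we call the resulting manifold a \emph{Yamabe blow up model}. It is complete, asymptotically flat and scalar flat. When the Yamabe constant is almost maximal, the model satisfies
\begin{equation}\label{sob}
\int_M|\grad F|^2\,dv\ge(\Lambda-\delta)\Big(\int_MF^6\,dv\Big)^{1/3}\qquad\text{for all }F\in C_c^\infty(M),
\end{equation}
where $\Lambda=3(\pi/2)^{4/3}$ is the Euclidean constant and $\delta$ is small.

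The main theorem of \cite{MY} says that scalar flat, asymptotically flat metrics on $\R^3$ satisfying \eqref{sob} converge to Euclidean space as $\delta\to0$. The convergence is with respect to the distance
\[
d_p(x,y)=\sup\Big\{|F(x)-F(y)|:\int_M|\grad F|^p\,dv\le1\Big\}
\]
of Lee-Naber-Neumayer \cite{LNN}, for each fixed $p\in(3,\infty)$. No rate is given. Moreover, it is left open in \cite{MY} whether this mode of convergence is the best possible. The Riemannian distance is $d_\infty$, so both issues are contained in the following.

\begin{question}\label{q}
How far from Euclidean can the $d_p$ distance of a blow up model be, as a function of $\delta$ and $p$? In particular, how large may $p$ be?
\end{question}

\subsection{Scalar Curvature Stability Results}
A lower bound on scalar curvature says little about lengths. Thin wells obstruct Gromov-Hausdorff stability of the positive mass theorem, and Dong and Song \cite{DS} restore it by excising a set of small boundary area. Even without wells, a curve can be drawn almost to a point. This was found by Lee-Naber-Neumayer \cite{LNN} in dimensions at least four, and by Kazaras and Xu \cite{KX} in dimension three, where such curves are called drawstrings.

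The $\eps$-regularity theorem of \cite{LNN} gives $d_p$ closeness to Euclidean space when the scalar curvature and Perelman's entropy are almost non-negative. It is proved by Ricci flow, assumes bounded curvature, and requires a smallness that depends on $p$ in an unspecified way. In \cite{MY} this theorem is applied after passing from \eqref{sob} to a Willmore inequality and then to an isoperimetric inequality. Quantitative stability for the Yamabe quotient of domains in $\R^3$ is studied in \cite{MY2}.

\subsection{Main Results}
We work in a class that contains the manifolds of \cite{MY}, but involves no condition at infinity.

\begin{defn}
A complete, connected, orientable Riemannian 3-manifold $M$ is \emph{$\delta$-admissible} if $R\ge0$, $H_2(M;\mathbb Z)=0$, and \eqref{sob} holds. If $G$ is its minimal positive Green's function, the \emph{Green's distance} is $b(x,y)=(4\pi G(x,y))^{-1}$.
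\end{defn}

On $\R^3$ one has $b(x,y)=|x-y|$ and $d_{p,\euc}(x,y)=c_p|x-y|^{1-3/p}$ for a constant $c_p$. We write $\B_p(x,r)$ for $d_p$ balls, and we set
\[
\E(p,\delta)=\sqrt{\delta\log p}+p\delta .
\]

\begin{thm}\label{main}
Fix $p_0>3$. There are constants $\delta_0,C>0$, depending only on $p_0$, with the following property. Let $M$ be $\delta$-admissible with $0<\delta\le\delta_0$, let $p_0\le p<\infty$, and put $\E=\E(p,\delta)$. Then
\begin{equation}\label{ratio}
\left|\log\frac{d_p(x,y)}{c_p\,b(x,y)^{1-3/p}}\right|\le C\E\qquad\text{for all }x\ne y.
\end{equation}
If $\E\le1$, then for each $x\in M$ there is a harmonic diffeomorphism $\Phi\colon M\to\R^3$ with $\Phi(x)=0$ such that
\begin{gather*}
|d_p(y,z)-d_{p,\euc}(\Phi(y),\Phi(z))|\le C\E\qquad\text{for all }y,z\in\B_p(x,1),\\
\B_{p,\euc}(0,1-C\E)\subset\Phi(\B_p(x,1))\subset\B_{p,\euc}(0,1+C\E),\\
|\vol\B_p(x,1)-\vol\B_{p,\euc}(0,1)|\le C\E.
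\end{gather*}
\end{thm}

Admissibility is scale invariant, so there is a corresponding statement for every radius. In particular, Theorem \ref{main} contains the main theorem of \cite{MY}. Neither term in $\E$ can be improved.

\begin{thm}\label{sharp}
There are constants $p_1,\delta_1,c>0$ such that, whenever $p_1\le p<\infty$ and $0<\delta\le\delta_1$, there is a $\delta$-admissible, scalar flat, asymptotically flat metric on $\R^3$ with two points satisfying
\[
\log\frac{d_p(x,y)}{c_p\,b(x,y)^{1-3/p}}\le-c\,\E(p,\delta).
\]
\end{thm}

\begin{corA}\label{threshold}
Let $\delta_i\to0$ and $p_i\in[p_0,\infty]$. The convergence
\[
d_{GH}\big(\B_{p_i}(x_i,r),\B_{p_i,\euc}(0,r)\big)\to0
\]
holds for all $\delta_i$-admissible manifolds $M_i$, all $x_i\in M_i$ and all $r>0$ if and only if $p_i\delta_i\to0$. The counterexamples are scalar flat, asymptotically flat metrics on $\R^3$. In particular, blow up models of $S^3$ are not stable for the Riemannian distance.
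\end{corA}

\begin{rem}
Schwarzschild space and hyperbolic space both satisfy \eqref{sob} with $\delta=0$. So neither the topological hypothesis nor the curvature hypothesis can be dropped. We do not claim that \eqref{ratio} is optimal for $p<p_1$, where it gives the rate $\sqrt\delta$. Like \cite{MY}, our argument uses the Gauss-Bonnet theorem and is confined to dimension three.
\end{rem}

\subsection{Sketch of Proof}
We use neither Ricci flow nor the results of \cite{LNN} and \cite{MY}. Put $\eps=\sqrt\delta$ and $B(x,r)=\{y:b(x,y)<r\}$. For an invertible linear map $A$ between inner product spaces, let $\|A\|_*$ be the largest absolute value of the logarithm of a singular value of $A$.

We first show that the Hessian of $b(x,\cdot)^2/2$ equals $g$ up to an error of order $\eps$, in an integral sense. This leads to global coordinates.

\begin{propA}\label{chart}
There are absolute constants $c,C$ such that the following holds for small $\delta$. A $\delta$-admissible manifold admits a harmonic diffeomorphism $\Phi\colon M\to\R^3$ and, for each ball $B=B(x,r)$, a linear map $A_B$ such that $\Phi_B=A_B\Phi$ and $k_B=\|d\Phi_B\|_*$ satisfy
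\[
\big||\Phi_B(y)-\Phi_B(z)|^2-b(y,z)^2\big|\le C\eps r^2\quad(y,z\in B),\qquad \int_Be^{ck_B/\eps}\,dv\le Cr^3.
\]
\end{propA}

By itself this would only reach $p\approx\delta^{-1/2}$. To go further, we show that the distortion $k_B$ is controlled by a function with Dirichlet energy $O(\delta)$. Heuristically, such a function has size at most $\sqrt{\delta L}$ along a tube of radius $e^{-L}$. The Euclidean $d_p$ distance is carried by a tube of radius about $p^{-1/2}$, which explains the first term of $\E$. Using a thinner tube costs $L/p$, and maximizing $\sqrt{\delta L}-L/p$ gives the second term. The rigorous tool is a substitute for the Moser-Trudinger inequality on level sets.

\begin{propA}\label{slab}
Given $K\ge1$, there is a constant $C$ such that the following holds for small $\delta$. Let $M$ satisfy \eqref{sob}. Let $\kappa\ge0$ be continuous and compactly supported with $\int|\grad\kappa|^2\,dv\le K\delta$, and put $f=1+\kappa$. Let $F\colon M\to[0,1]$ be Lipschitz with $|\grad F|\le Kf^2$. Then for each $Q\ge1$ there is a Borel function $\sigma\colon[0,1]\to[0,1]$ such that
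\[
\int_{\{\log f>C\eps\}}\big(\sigma(F)f^K\big)^Q\,dv\le Ce^{CQ\eps},\qquad \int_J\sigma\ge|J|\,e^{-CQ\delta}
\]
for every interval $J\subset[0,1]$ with $|J|\ge\frac12$.
\end{propA}

The examples in Theorem \ref{sharp} are scalar flat versions of the drawstrings of \cite{KX}.

\subsection{Organization}
Section \ref{sec:green} contains the basic estimates for the Green's function. In Section \ref{sec:dist} we study the Green's distance, and in Section \ref{sec:chart} we prove Proposition \ref{chart}. Proposition \ref{slab} and Theorem \ref{main} are proved in Section \ref{sec:dp}. Section \ref{sec:ex} treats Theorem \ref{sharp} and Corollary \ref{threshold}.

\section{Estimates for the Green's Function}\label{sec:green}

In Sections \ref{sec:green}--\ref{sec:dp}, $M$ is $\delta$-admissible and $\delta$ is small. In particular $\|F\|_6\le\|\grad F\|_2$ for compactly supported $F$. Constants are absolute unless stated otherwise.

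By \eqref{sob}, the Green's function exists and is in $L^6$ away from its pole. By Moser iteration it tends to zero at infinity. Hence the balls $B(x,r)$ are precompact, and they are connected by the maximum principle. Write
\[
b_x=b(x,\cdot),\qquad q_x=|\grad b_x|,\qquad P_x=\tfrac12b_x^2,\qquad S_x=\grad^2P_x-q_x^2g.
\]
The function $1/b_x$ is harmonic away from $x$, with flux $4\pi$. Also $b_xq_x\,dq_x=S_x(\grad b_x,\cdot)$. Therefore
\begin{equation}\label{basic}
\lap P_x=3q_x^2,\qquad\int\psi(b_x)q_x^2\,dv=4\pi\int_0^\infty\psi(t)t^2\,dt,\qquad|\grad q_x|\le\frac{|S_x|}{b_x}.
\end{equation}

The next lemma is a form of the level set computations of Stern \cite{St}, Munteanu-Wang \cite{MW}, Agostiniani-Mazzieri-Oronzio \cite{AMO} and Colding-Minicozzi \cite{CM}; see also Carron \cite{Ca}. We give a proof because we assume nothing at infinity.

\begin{lem}\label{mono}
Let $u=\log b_x$, $T=S_x/b_x^2$ and $W(s)=\int_{\{u=s\}}|\grad u|^2\,da$. Then $W\le4\pi$ and, in the sense of distributions,
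\begin{equation}\label{ode}
W''-W+4\pi\ge\int_{\{u=s\}}\frac{|T|^2}{2|\grad u|^2}\,da.
\end{equation}
\end{lem}

\begin{proof}
Let $\Omega$ be either $M$, or a smooth bounded domain containing $x$ whose complement has no bounded component. Let $G_\Omega$ be its Dirichlet Green's function. More generally than in the statement, set
\[
u=-\log(4\pi G_\Omega(x,\cdot)),\qquad\rho=|\grad u|,\qquad T=\grad^2u-\rho^2g+2\,du\otimes du.
\]
Then $\lap u=\rho^2$ and $T$ is trace free.

The regular level sets of $u$ are connected, by the argument of \cite[Lemma 6]{MY}. Indeed, each component bounds a compact region because $H_2(M;\mathbb Z)=0$. This region lies in $\Omega$, and it contains $x$ by the maximum principle. Two such regions would be nested, and $u$ would be constant between them.

On a regular level set with Gauss curvature $K$, the Bochner formula and the Gauss equation give
\[
\lap\rho+\langle\grad u,\grad\rho\rangle=\frac{|T|^2}{2\rho}+\rho\Big(\frac R2-K\Big).
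\]
Multiply by $\psi(u)$, where $\psi\ge0$ is a test function. The left side integrates to $\int(\psi''-\psi)W\,ds$, and Gauss-Bonnet yields \eqref{ode}. To justify this across critical values, replace $\rho$ by $\sqrt{\rho^2+\tau}$ as in \cite{St}. The left side is then locally bounded below by a multiple of $-\rho$, uniformly in $\tau$. So by Sard's theorem and the co-area formula, a small neighborhood of the critical values contributes an arbitrarily small negative amount as $\tau\to0$.

Let $\nu$ be the unit normal to the level sets. Since $\operatorname{div}(\rho\grad u)=\rho\,T(\nu,\nu)$, we have $W'=\int T(\nu,\nu)\,da$. As $|T|^2\ge\frac32T(\nu,\nu)^2$, the right side of \eqref{ode} is at least $\frac34(W')^2/W$. Thus $W$ is locally semiconvex, and $\zeta=W^{1/4}-(4\pi)^{1/4}$ satisfies $\zeta''\ge\zeta/4$ wherever it is positive. Also $\zeta\to0$ as $s\to-\infty$. If $\Omega$ is bounded, then as $s\to\infty$,
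\[
e^{-2s}W\to A_\Omega:=\int_{\partial\Omega}|4\pi\grad G_\Omega(x,\cdot)|^2\,da.
\]
By comparison, $\zeta\le A_\Omega^{1/4}e^{s/2}$.

It remains to exhaust $M$ by domains with $A_\Omega\to0$. Since $M$ is complete, there is a smooth proper function $\varrho\ge0$ with $|\grad\varrho|\le2$. For regular $t>\varrho(x)$, let $\Omega_t$ be the component of $\{\varrho<t\}$ containing $x$, with the bounded components of its complement filled in. The function $t\mapsto(G_{\Omega_t}-G)(x,x)$ is increasing and non-positive. By Hadamard's formula, its derivative at regular values is $\int_{\partial\Omega_t}|\grad G_{\Omega_t}|^2|\grad\varrho|^{-1}\,da$. Hence $A_{\Omega_t}\to0$ along a sequence $t\to\infty$. Passing to the limit gives $W\le4\pi$ for $\Omega=M$.
\end{proof}

We now transplant the Euclidean optimizer, as in \cite{BN,MY}.

\begin{prop}\label{deficit}
For all $x$ and $r$, we have $1\le\vol B(x,r)/(\frac{4\pi}3r^3)\le1+C\delta$, and
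\[
\int_{B(x,r)}(q_x-1)^2(q_x+1)\,dv\le C\delta r^3,\qquad\int_{B(x,r)\cap\{q_x>0\}}\frac{|S_x|^2}{b_x^2q_x}\,dv\le C\delta r.
\]
\end{prop}

\begin{proof}
Since $(q-1)^2(2q+1)=1-3q^2+2q^3$, \eqref{basic} gives
\[
\int\psi(b_x)\,dv-4\pi\int\psi t^2\,dt=\int\psi(b_x)(q_x-1)^2(2q_x+1)\,dv+2\int\psi\,\big(4\pi-W(\log t)\big)t^2\,dt.
\]
For $\psi\ge0$, both terms on the right are non-negative. Take $\psi=U^6$ with $U(t)=(1+t^2/r^2)^{-1/2}$. By \eqref{basic}, $U(b_x)$ has the same energy as the Euclidean optimizer. So \eqref{sob} bounds the left side by $C\delta r^3$. This proves the first integral estimate, and shows that $4\pi-W$ has integral at most $C\delta$ over every unit interval. Taking $\psi=\mathbf 1_{[0,r]}$ now gives the volume bounds.

Testing \eqref{ode} with a cut-off function shows that $|T|^2/|\grad u|=|S_x|^2/(b_x^3q_x)$ has integral at most $C\delta$ over every annulus $\{t<b_x<2t\}$. Summing over dyadic annuli finishes the proof.
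\end{proof}

Let $\kappa_{y,r}$ be $|\sqrt{q_y}-1|$ times a cut-off function of $b_y/r$ which equals $1$ on $B(y,r)$ and vanishes outside $B(y,2r)$. By \eqref{basic} and Proposition \ref{deficit},
\begin{equation}\label{kappa}
\int|\grad\kappa_{y,r}|^2\,dv\le C\delta r.
\end{equation}
The volume bound gives $\int_Eb_x^{-2}\,dv\le C(\vol E)^{1/3}$ for every set $E$. Applying the Sobolev inequality to dyadic truncations of $\kappa=\kappa_{y,r}$, we get
\[
\int\kappa^2b_x^{-2}\,dv\le C\sum_j4^j\big(\vol\{\kappa>2^j\}\big)^{1/3}\le C\delta r.
\]
On $B(y,r)$ we have $|q_y^2-1|\le C(\kappa+\kappa^4)$. So by Cauchy-Schwarz, for all $x,y,r$,
\begin{equation}\label{pot}
\int_{B(y,r)}|q_y^2-1|\Big(\frac1{b_x}+\frac1r\Big)dv\le C\eps r^2.
\end{equation}

\section{Control of the Green's Distance}\label{sec:dist}

We begin with a quasi-triangle inequality. The alternative between a maximal function and a volume ratio used in the proof is modeled on Topping's diameter estimate \cite{To}.

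\begin{prop}\label{quasi}
There is a constant $a\ge1$ such that $b(y,z)\le a\max\{b(x,y),b(x,z)\}$ for all $x,y,z$.
\end{prop}

\begin{proof}
After scaling, let $y,z\in B(x,1)$ and suppose that $N=\log b(y,z)$ is large. Put $u=\log b_x$ and $v=\log b_y$. For a regular value $\beta\in[N/2,N]$, the connected surface $\{v=\beta\}$ meets the connected set $B(x,1)$. It is not contained in $B(x,e^\beta/2)$. Otherwise the minimum principle would give $b_x\le e^\beta/2$ on $B(y,e^\beta)$, contrary to the volume bounds. Hence the image of $\Theta=(u,v)$ contains almost every point of the rectangle
\[
\mathcal R=[0,N/2-1]\times[N/2,N].
\]
Let $f=\max\{|\grad u|,|\grad v|\}^{1/2}$, and let $\mu$ be the push-forward of $(|\grad f|^2+f^6)\,dv$ under $\Theta$. By Proposition \ref{deficit}, the 2-neighborhood of $\mathcal R$ has $\mu$-measure at most $CN$.

Fix a point $w$ with $f(w)>0$, and let $Q_r$ be the square of half-side $r$ centered at $\Theta(w)$. Put $V(r)=r^{-3}\int_{\Theta^{-1}(Q_r)}f^6\,dv$. Apply the Sobolev inequality to $f\cdot(\chi\circ\Theta)$, where $\chi$ is a cut-off function for $Q_{r/2}\subset Q_r$ with $|\grad(\chi\circ\Theta)|\le2f^2/r$. This gives
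\[
V(r/2)\le\big(4\mu(Q_r)/r+16V(r)\big)^3.
\]
If $\mu(Q_r)\le r/100$ for all $r\le1$, then by induction $V(2^{-j})\le1/100$ for all $j$. This is impossible, since $\liminf_{r\to0}V(r)\ge4\pi/3$ by smoothness at $w$.

So almost every point of $\mathcal R$ is the center of a square with $r\le1$ and $\mu(Q_r)>r^2/100$. By the Vitali covering lemma, the area of $\mathcal R$ is at most $CN$. Thus $N\le C$.
\end{proof}

A Poincar\'e inequality follows by the method of Kusuoka and Stroock \cite{KS}.

\begin{prop}\label{poincare}
If $\bar F$ is the mean of $F$ on $B(x,r)$, then
\[
\int_{B(x,r)}|F-\bar F|^2\,dv\le Cr^2\int_{B(x,Cr)}|\grad F|^2\,dv.
\]
\end{prop}

\begin{proof}
Let $r=1$ and $\Omega=B(x,t)$, where $t\in[2a^2,3a^2]$ is a regular value. For $y\in B(x,1)$ we have $b_y\ge2a$ on $\partial\Omega$. Hence $4\pi G_\Omega\ge1/(2a)$ on $B(x,1)\times B(x,1)$. Also $\|G(y,\cdot)\|_{L^2(\Omega)}\le C$ by the volume bound. The resolvent identity shows that, for a small absolute $\lambda>0$, the Dirichlet kernel of $(\lambda-\lap)^{-1}$ on $\Omega$ is at least $c$ on $B(x,1)\times B(x,1)$. The Neumann kernel $H$ is larger, and $\lambda\int_\Omega H(y,\cdot)\,dv=1$. By the spectral theorem,
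\[
\int_\Omega|\grad F|^2\,dv\ge\frac{\lambda^2}2\iint H(y,z)(F(y)-F(z))^2\,dv\,dv. \qedhere
\]
\end{proof}

Next we prove a law of cosines, in the spirit of Cheeger and Colding \cite{CC}.

\begin{prop}\label{cosine}
For $x,y\in B(o,1)$, the function $Z=\langle\grad P_x,\grad P_y\rangle-P_x-P_y+P_x(y)$ satisfies $\int_{B(o,1)}|Z|\,dv\le C\eps$.
\end{prop}

\begin{proof}
We have
\[
dZ=\big(S_x+(q_x^2-1)g\big)(\grad P_y,\cdot)+\big(S_y+(q_y^2-1)g\big)(\grad P_x,\cdot).
\]
Let $\tilde Z=\chi(q_x)\chi(q_y)Z$, where $\chi=1$ on $[0,2]$ and $\chi=0$ on $[3,\infty)$. On $B(o,C)$, \eqref{basic} and Proposition \ref{deficit} give $\|\grad\tilde Z\|_2\le C\eps$ and $\|Z-\tilde Z\|_1\le C\delta$. By Proposition \ref{poincare}, $Z$ is within $C\eps$ of a constant in $L^1(B(o,a))$. It therefore suffices to show that $\int_BZ\,dv=O(\eps)$, where $B=B(x,1)\subset B(o,a)$.

Let $\psi(t)=\frac1{3t}+\frac{t^2}6-\frac12$ for $t\le1$ and $\psi(t)=0$ for $t\ge1$. Then $\lap\psi(b_x)=q_x^2\mathbf 1_B-\frac{4\pi}3\delta_x$. Integration by parts gives
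\[
\int_B\langle\grad P_x,\grad P_y\rangle\,dv=3\int_B(\tfrac12-P_x)q_y^2\,dv,\qquad\int_B(P_y-P_y(x))q_x^2\,dv=3\int_B\psi(b_x)q_y^2\,dv.
\]
By \eqref{pot}, we may insert or delete factors $q_x^2$ and $q_y^2$ at a cost $O(\eps)$. By \eqref{basic}, the two right sides are then $\frac{4\pi}5+O(\eps)$ and $\frac{2\pi}5+O(\eps)$. Likewise $\int_BP_x\,dv=\frac{2\pi}5+O(\eps)$. The claim follows.
\end{proof}

\section{Harmonic Coordinates}\label{sec:chart}

Call a map $\Psi\colon B(x,r)\to\R^3$ an \emph{$\eta$-isometry} if
\[
\big||\Psi(y)-\Psi(z)|^2-b(y,z)^2\big|\le\eta r^2\qquad\text{for all }y,z\in B(x,r).
\]
Call it an \emph{$\eta$-chart} if it is also harmonic. We always take $\eps\le\eta\le\eta_0$, with $\eta_0$ small. Let $\G(\Psi)$ be the Gram matrix $(\langle\grad\Psi^i,\grad\Psi^j\rangle)$.

\begin{lem}\label{local}
{\rm(i)} The image of an $\eta$-isometry on $B(x,r)$ contains the vertices of a tetrahedron of volume at least $cr^3$. Any two $\eta$-isometries on $B(x,r)$ agree up to a rigid motion and an error $C\eta r$.

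{\rm(ii)} Every ball carries a $C\eps$-chart.

{\rm(iii)} An $\eta$-chart $\Psi$ on $B(x,2r)$ satisfies $\int_{B(x,r)}|\G(\Psi)-I|\,dv\le C\eta r^3$.
\end{lem}

\begin{proof}
Let $r=1$, and fix a large absolute $N$. By the volume bounds, $B(x,1)$ contains $N$ points, including $x$, with mutual Green's distances at least $cN^{-1/3}$. Consider any configuration in $\R^3$ that reproduces their squared distances with small enough error. It cannot lie in a slab of width $N^{-1/3}$, which has room for only $CN^{2/3}$ such points. So it contains a tetrahedron of definite volume with a vertex corresponding to $x$. A point is determined, with Lipschitz dependence, by its squared distances to the four vertices. This proves (i).

For $y,z\in B(x,1)$, put $\Gamma(y,z)=P_x(y)+P_x(z)-P_y(z)$ and $Y_y=\grad P_x-\grad P_y$. By Proposition \ref{cosine}, $\langle Y_y,Y_z\rangle=\Gamma(y,z)+O(\eps)$ in $L^1(B(x,1))$. Evaluating at a suitable point, we see that on any set of at most $N$ points, $\Gamma$ is within $C\eps$ of a Gram matrix of vectors in $\R^3$. Note that $b(y,z)^2=\Gamma(y,y)+\Gamma(z,z)-2\Gamma(y,z)$.

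By the first paragraph, there are points $x_1,x_2,x_3$ with $\Gamma_0=(\Gamma(x_i,x_j))\ge cI$. Define
\[
\Psi_0(y)=\Gamma_0^{-1/2}\big(\Gamma(x_i,y)\big)_{i=1}^3.
\]
Using the five points $x_1,x_2,x_3,y,z$, we get $\langle\Psi_0(y),\Psi_0(z)\rangle=\Gamma(y,z)+O(\eps)$. Thus $\Psi_0$ is a $C\eps$-isometry. Since $\grad\Gamma(x_i,\cdot)=Y_{x_i}$, we also have $\G(\Psi_0)=I+O(\eps)$ in $L^1$. The components of $\lap\Psi_0$ are bounded linear combinations of the functions $q_x^2-q_{x_i}^2$. By \eqref{pot}, the Green's potential of $\mathbf 1_{B(x,1)}\lap\Psi_0$ is $O(\eps)$. Adding it to $\Psi_0$ proves (ii).

For (iii), construct $\Psi_0$ on $B(x,2)$. After a rigid motion, $e=\Psi-\Psi_0$ satisfies $|e|\le C\eta$ and $\|\lap e\|_1\le C\eps$. Caccioppoli's inequality, with a function of $b_x$ as cut-off, gives $\|\grad e\|_{L^2(B(x,1))}\le C\eta$.
\end{proof}

\begin{lem}\label{approx}
Let $\Psi$ be an $\eta$-isometry on $B(x,r)$, and let $v$ be harmonic there with $|v|\le1$. There is an affine function $\ell$ with $|\grad\ell|\le C/r$ such that $|v-\ell\circ\Psi|\le C(\theta^2+\eta)$ on $B(x,\theta r)$ for all $\theta\le\frac14$.
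\end{lem}

\begin{proof}
Let $r=1$ and $\Psi(x)=0$. Let $\chi$ be a function of $b_x$ which is $1$ on $B(x,\frac12)$ and $0$ outside $B(x,\frac34)$. Then $m=-\lap(\chi v)$ is supported in $\{\frac12\le b_x\le\frac34\}$. Since $|\lap\chi|\le Cq_x^2$, Caccioppoli's inequality gives $\|m\|_1\le C$. For $y\in B(x,\frac14)$,
\[
v(y)=\int\frac{m(w)}{4\pi b(y,w)}\,dv=\int\frac{m(w)}{4\pi|\Psi(y)-\Psi(w)|}\,dv+O(\eta).
\]
The last integral is a function of $\Psi(y)$ with bounded first and second derivatives on $\{|\xi|\le\frac13\}$. Take $\ell$ to be its first order Taylor polynomial at $0$, and use $|\Psi(y)|^2\le b_x(y)^2+\eta$.
\end{proof}

The iteration below is similar to the transformation theorem of Cheeger and Naber \cite{CN}.

\begin{proof}[Proof of Proposition \ref{chart}]
\emph{Step 1: changing scale.} Let $V$ be an $\eta$-chart on $B(x,r)$. By Lemma \ref{local}, there is a $C\eps$-chart $\Psi$ with $|V-\Psi|\le C\eta r$. Apply Lemma \ref{approx} to $V-\Psi$. We find a matrix $A=I+O(\eta)$ such that $AV-\Psi$ is within $C\eta(\theta^2+\eps)r$ of a constant on $B(x,\theta r)$. So $AV$ is a $(C\eps\theta^{-2}+C\theta\eta)$-chart on $B(x,\theta r)$. Fixing $\theta$ small, we conclude that $AV$ is a $(C\eps+\eta/2)$-chart there. This step can be iterated indefinitely.

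\emph{Step 2: the global map.} Fix $o\in M$. Take a $C\eps$-chart on $B(o,\theta^{-i})$ vanishing at $o$, and apply Step 1 to it $i$ times. The resulting maps are locally bounded, uniformly in $i$. A subsequence converges to a harmonic map $\Phi\colon M\to\R^3$. For each $j$, some linear image of $\Phi$ is a $C\eps$-chart on $B(o,\theta^{-j})$.

By Proposition \ref{quasi}, a large ball about any point $x$ lies in one of these balls of comparable radius. Applying Step 1 about $x$, we obtain for every ball $B$ a matrix $A_B$ such that $\Phi_B=A_B\Phi$ is a $C\eps$-chart on $B$.

If $B\subset B'$ have comparable radii, Lemma \ref{local}(i) gives $\|A_BA_{B'}^{-1}\|_*\le C\eps$. Chaining, for $B=B(x,r)$ and $B'=B(x',r')$ we get
\begin{equation}\label{drift}
\|A_BA_{B'}^{-1}\|_*\le C\eps\log\frac{r+r'+b(x,x')}{\min\{r,r'\}}.
\end{equation}
Taking $B=B(x,1)$ and $B'=B(y,2b(y,z))$, we find
\begin{equation}\label{holder}
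\left|\log\frac{|\Phi_B(y)-\Phi_B(z)|}{b(y,z)}\right|\le C\eps\big(\log(2+b(x,y))+|\log b(y,z)|\big).
\end{equation}
Hence $\Phi$ is injective and proper. By \eqref{drift} and Lemma \ref{local}(i), a non-zero linear combination of the components of $\Phi$ has oscillation at least a multiple of $s^{1+C\eps}$ on $B(x,s)$ as $s\to0$. So its differential at $x$ is non-zero. Thus $\Phi$ is a diffeomorphism onto $\R^3$.

\emph{Step 3: exponential integrability.} We follow the John-Str\"omberg argument \cite{Str}. Let $B=B(x,1)$, translate so that $\Phi_B(x)=0$, and write $k=k_B$. Put $m(z,s)=\|A_BA_{B(z,s)}^{-1}\|_*$. Then $|k-m(z,s)|\le k_{B(z,s)}$. For a large absolute $N$, Lemma \ref{local}(iii) gives
\begin{equation}\label{weak}
\vol\{w\in B(z,s):|k(w)-m(z,s)|>N\eps\}\le CN^{-1}s^3.
\end{equation}
Let $U_j=\{|\Phi_B|<2+2^{-j}\}$ and $E_j=U_j\cap\{k>4jN\eps\}$.

Fix $z\in E_{j+1}$. We have $m(z,1)\le C\eps$. For tiny $s$ we have $m(z,s)>(4j+3)N\eps$, by \eqref{weak} and the continuity of $k$. By \eqref{drift}, there is therefore a radius $s\le Ce^{-c(j+1)N}$ with $m(z,s)=(4j+2)N\eps+O(\eps)$. For $N$ large, \eqref{holder} shows that $B(z,s)\subset U_j$.

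By \eqref{weak}, half of the volume of $B(z,s)$ lies in $E_j$, while $E_{j+1}$ occupies volume at most $CN^{-1}s^3$ in $B(z,Cs)$. The Vitali covering lemma gives
\[
\vol E_{j+1}\le CN^{-1}\vol E_j\le\tfrac12\vol E_j.
\]
Since $B\subset U_j$ for all $j$, the proposition follows.
\end{proof}

We finish this section with a pointwise bound for the distortion. Let $B=B(x,1)$, $\Phi_B(x)=0$, and $\G=\G(\Phi_B)$.

\begin{prop}\label{pointwise}
Given $R_0\ge1$, if $\delta$ is small there is a continuous, compactly supported $\kappa\ge0$ with $\int|\grad\kappa|^2\,dv\le C\delta$ and
\[
|\G-I|\le C\eps+C\big((1+\kappa)^4-1\big)\qquad\text{on }\{|\Phi_B|\le R_0\}.
\]
Here the constants depend on $R_0$.
\end{prop}

\begin{proof}
We first claim the following. If $v$ is smooth on $B$ with $|v|\le1$ and $\|\lap v\|_{L^4(B)}\le1$, then $dv(x)=\xi\cdot d\Phi_B(x)$ with $|\xi|\le C$.

Put $s_j=\theta^j$, and suppose that $|v-\ell_j\circ\Phi_B|\le Ks_j^{5/4}$ on $B(x,s_j)$, where $\ell_j$ is affine and $\ell_0=0$. The Green's potential of $\mathbf 1_{B(x,s_j)}\lap v$ is at most $Cs_j^{5/4}$, by H\"older's inequality and the volume bound. Add it to $v-\ell_j\circ\Phi_B$, and apply Lemma \ref{approx} with the chart $\Phi_{B(x,s_j)}$. This produces $\ell_{j+1}$ with error at most
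\[
\big(C(\theta^2+\eps)K+C\big)s_j^{5/4}\le Ks_{j+1}^{5/4},
\]
if $\theta$ is small and then $K$ is large. By \eqref{drift}, $|\grad\ell_{j+1}-\grad\ell_j|\le Cs_j^{1/4-C\eps}$. So $\grad\ell_j$ converges to the required $\xi$.

Now use $\Phi_B$ as coordinates $z$. Let $n_1,\dots,n_6$ be unit vectors such that the tensors $n_i\otimes n_i$ span the symmetric matrices. Put $w_i=-R_1n_i$, with $R_1$ large compared to $R_0$. On $\{|z|\le R_0+2\}$, the function
\[
v=\frac1{b_{w_i}}-\frac1{|z-w_i|}
\]
is $O(\eps)$ by \eqref{holder}. The coordinates are harmonic, so $\lap_g=\G^{jl}\partial_j\partial_l$ and $|\lap_gv|\le C|\G-I|$. This is $O(\eps)$ in $L^4$ by Proposition \ref{chart}.

Apply the claim at each point of $\{|z|\le R_0\}$, using \eqref{drift}. In coordinates we get $db_{w_i}=\nu_i+O(\eps)$, where $\nu_i=(z-w_i)/|z-w_i|$ is close to $n_i$. Hence $q_{w_i}^2=\G(\nu_i,\nu_i)+O(\eps|\G|)$, and so
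\[
|\G-I|\le C\eps+C\sum_i|q_{w_i}^2-1|.
\]
Take $\kappa=\sum_i\kappa_{w_i,4R_1}$ and use \eqref{kappa}.
\end{proof}

\section{Comparison with Euclidean in the $d_p$ Metric}\label{sec:dp}

\begin{proof}[Proof of Proposition \ref{slab}]
Let $\tau>0$ be a small constant depending on $K$. Put $\lambda=1/(2KQ)$ and $t_n=t_0+n\lambda$, where $t_0=C\eps$. On $\{\log f>t_0\}$ we have $f\le2\kappa/t_0$. So if $C$ is large, the Sobolev inequality gives $\int_{\{\log f>t_0\}}f^6\,dv\le\tau$.

Let $\mu_n$ be the push-forward under $F$ of the measure $|\grad f|^2\,dv$ restricted to $\{t_n<\log f<t_{n+1}\}$, and let $\mu=\sum_n\mu_n$. For $s\in[0,1]$, write $I_r=(s-r,s+r)$ and
\[
V_n(r)=r^{-3}\int_{\{F\in I_r,\ \log f>t_n\}}f^6\,dv.
\]
Apply the Sobolev inequality to $\chi(F)\,\chi_n(\log f)\,f$. Here $\chi$ is a cut-off function for $I_{r/2}\subset I_r$, and $\chi_n$ rises linearly from $0$ to $1$ on $[t_n,t_{n+1}]$. Since $|\grad F|\le Kf^2$, we obtain
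\begin{equation}\label{step}
V_{n+1}(r/2)\le C\Big(V_n(r)+\frac{\mu(I_r)}r+\frac{\mu_n(I_r)}{\lambda^2r}\Big)^3.
\end{equation}
Fix $\tau$ so that $C(3\tau)^3\le\tau$ for this constant $C$.

Call $s$ good if $\mu(I_r)\le\tau r$ for all $r$. Call $n$ exceptional for $s$ if $\mu_n(I_r)>\tau\lambda^2r$ for some $r$, and let $N(s)$ be the number of exceptional indices. By the weak type bound for the maximal function, the levels that are not good have measure at most $C\delta$. For the same reason,
\[
\int_0^1N(s)\,ds\le C\lambda^{-2}\sum_n\mu_n(\R)\le CQ^2\delta.
\]
Define $\sigma=e^{-N/Q}$ on good levels and $\sigma=0$ elsewhere. Jensen's inequality gives the lower bound for $\int_J\sigma$.

Suppose $s$ is good and $N(s)=m$. Start from $V_0(1)\le\tau$. Use \eqref{step} at non-exceptional indices, and use $V_{n+1}(r)\le V_n(r)$ at exceptional ones. This gives radii $r_n\le\min\{1,2^{m-n}\}$ with $V_n(r_n)\le\tau$. Cover the set $\Sigma_m$ of all such $s$ by the intervals $I_{r_n}$ with bounded overlap. Then
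\[
\vol\{F\in\Sigma_m,\ \log f>t_n\}\le C\min\{1,4^{m-n}\}.
\]
Therefore the integral to be estimated is at most
\[
Ce^{KQt_0}\sum_{m,n\ge0}e^{-m}e^{n/2}\min\{1,4^{m-n}\}\le Ce^{CQ\eps}.\qedhere
\]
\end{proof}

For the rest of this section, constants may depend on $p_0$ but not on $p$. To prove \eqref{ratio}, scale so that $b(x,y)=1$, and identify $M$ with $\R^3$ by $\Phi_{B(x,1)}$. After a similarity of ratio $1+O(\eps)$, we may assume that $x=0$ and $y=e_3$. Let $k$ be the distortion of these coordinates, so that
\[
e^{-2k}g_\euc\le g\le e^{2k}g_\euc.
\]
Unmarked norms and integrals are now Euclidean. Proposition \ref{chart}, \eqref{drift} and \eqref{holder} give
\begin{equation}\label{jn}
\int_{|z|\le R}e^{\beta k/\eps}\le CR^{3+C(\beta+\eps)}\qquad\text{for }R\ge1,\ 0<\beta\le c.
\end{equation}

Call a vector field $X$ a \emph{unit flow} if $\int X\cdot\grad F=F(e_3)-F(0)$ for all test functions $F$. With $p'=p/(p-1)$, H\"older's inequality gives $c_p\le\|X\|_{p'}$. For $0<w\le1$, averaging the paths $t\mapsto(w\min\{t,1-t\}\xi,\,t)$ over $\xi$ in the unit disk gives a unit flow $X_w$ with
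\begin{equation}\label{spindle}
\|X_w\|_{p'}\le\sqrt{1+w^2}\,(C/w^2)^{1/p}.
\end{equation}
Taking $w=p^{-1/2}$, and testing with $\min\{|z|,1\}$ for the lower bound, we get
\begin{equation}\label{cp}
-2/p\le\log c_p\le C(\log p)/p.
\end{equation}

Let $F_0$ minimize $\int|\grad F|^p$ subject to $F(0)=0$ and $F(e_3)=1$. Then $0\le F_0\le1$, and $\omega=c_p^p|\grad F_0|^p$ is a probability density. The field $X_0=c_p^p|\grad F_0|^{p-2}\grad F_0$ is a unit flow with $|X_0|^{p'}=c_p^{p'}\omega$.

\begin{lem}\label{weight}
There are constants $\gamma>0$ and $R_0$ such that:
\begin{enumerate}
\item[(i)] every ball of radius $r$ has $\omega$-mass at most $2r^{1-3/p}$;
\item[(ii)] $\int_{|z|>R}\omega\le C(2c_p/R)^pR^3$ for $R\ge2$;
\item[(iii)] $\int_{|z|\le R_0}\omega^{1+\gamma}\le p^C$ and $\int_{|z|>R_0}e^{ck/\eps}\omega\le C$;
\item[(iv)] $\int e^{ck/\eps}\omega\le p^C$;
\item[(v)] if $p\le1/\delta$ and $0\le s\le2\eps^{-1/2}$, then $\int e^{sk}\omega\le1+Cs\sqrt{\delta\log p}$.
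\end{enumerate}
\end{lem}

\begin{proof}
Testing $X_0$ against functions of $F_0$ shows that $F_0$ pushes $\omega$ forward to Lebesgue measure on $[0,1]$. Also $|F_0(z)-F_0(w)|\le|z-w|^{1-3/p}$, by the definition of $c_p$. This gives (i). For (ii), compare $F_0$ with the competitor $\min\{F_0,\chi_R\}$, where $\chi_R=(2-2|z|/R)_+$.

Away from $0$ and $e_3$, the function $F_0$ is $p$-harmonic. Differentiate the equation, whose ellipticity ratio is $p-1$, and test with $\chi^2\partial_jF_0$. This gives the Bojarski-Iwaniec inequality \cite{BI} in the form
\[
\int\chi^2|\grad\sqrt\omega|^2\le Cp^3\int|\grad\chi|^2\omega.
\]
So if $D$ is a ball of radius $r$ whose double avoids $0$ and $e_3$, then
\[
\|\omega\|_{L^3(D)}\le Cp^3r^{-2}\int_{2D}\omega,\qquad\int_D\omega^{1+\gamma}\le Cp^6r^{-3\gamma}\Big(\int_{2D}\omega\Big)^{1+\gamma}.
\]
Choose $3\gamma<1-3/p_0$. Summing over a Whitney cover and using (i) gives the first part of (iii).

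By H\"older's inequality, (ii) and \eqref{jn}, the integral of $e^{ck/\eps}\omega$ over $\{R\le|z|\le2R\}$ is at most $Cp^3(C/R)^pR^{(p_0+3)/2}$, provided $c$ is small. If $R_0$ is large, the sum over dyadic $R\ge R_0$ is bounded independently of $p$. This completes (iii). Part (iv) follows from (iii), \eqref{jn} and H\"older's inequality.

Now let $p\le1/\delta$. By (iv),
\[
\|k\|_{L^4(\omega)}\le C\eps\log p,\qquad\int e^{2sk}\omega\le C,\qquad\int(k-1)_+\,\omega\le C\eps.
\]
Since $e^{sk}\le1+sk+s^2k^2e^{sk}$ and $s\eps\log^2p\le C$, part (v) reduces to showing that
\[
\int\min\{k,1\}\,\omega\le C\eps\sqrt{\log p}.
\]
By (iii), the region $\{|z|>R_0\}$ contributes $O(\eps)$. For a large constant $N$, the set $\{|z|\le R_0,\ \omega>p^N\}$ has $\omega$-mass at most $1/p$, so it also contributes $O(\eps)$. Let $\nu$ be the restriction of $\omega\,dz$ to the remaining set.

Proposition \ref{pointwise} gives $\min\{k,1\}\le C\eps+C\kappa$ on $\{|z|\le R_0\}$. Moreover,
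\[
\int\kappa\,d\nu\le\|\grad\kappa\|_{L^2(g)}\Big(\iint G\,d\nu\,d\nu\Big)^{1/2}.
\]
By \eqref{holder} we have $G(z,w)\le C|z-w|^{-1-C\eps}$ on this set. Using (i),
\[
\int G(z,\cdot)\,d\nu\le C\sum_{j\ge0}2^{j(1+C\eps)}\min\{2^{-j(1-3/p)},\,p^N2^{-3j}\}\le C\log p.
\]
Indeed, each term with $2^j\le p^N$ is bounded, and the remaining terms have bounded sum. This proves (v).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The upper bound.} Let $\|\grad F\|_{L^p(g)}\le1$. By truncation we may assume that $F$ is bounded. Then Lemma \ref{weight}(ii) allows us to cut off at infinity, and
\[
|F(y)-F(x)|\le\int|X_0|\,e^k|\grad F|_g\le c_p\Big(\int e^{3k}\omega\Big)^{1/p'}.
\]
If $p\le1/\delta$, Lemma \ref{weight}(v) gives $\log(d_p/c_p)\le C\sqrt{\delta\log p}$. If $p\ge1/\delta$, Lemma \ref{weight}(iv) and Jensen's inequality give $\log(d_p/c_p)\le C\eps\log p\le Cp\delta$.

\emph{The lower bound for $p\le\eps^{-1/2}$.} By Lemma \ref{weight}(v),
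\[
c_p^p\,\|\grad F_0\|_{L^p(g)}^p\le\int e^{(p+3)k}\omega\le e^{Cp\sqrt{\delta\log p}},
\]
so $F_0$ itself is a suitable test function.

\emph{The lower bound for $p\ge\eps^{-1/2}$.} We may assume that $R_0\ge4c_p+3$. Let $F$ be the mollification of $\min\{F_0,\chi_{R_0-1}\}$ at scale $\eps^2$, and put $\omega_1=c_p^p|\grad F|^p$. Then $F$ is supported in $\{|z|\le R_0\}$, and
\[
F(y)-F(x)\ge1-C\eps,\qquad\int\omega_1\le1+\eps,\qquad\omega_1\le C\eps^{-6}.
\]
The last bound implies $|\grad F|\le C$. By H\"older's inequality and \eqref{jn},
\[
\int\omega_1\,dv_g\le\int e^{3k}\omega_1\le e^{C\eps\log(1/\eps)}.
\]

Let $f=1+\kappa$, with $\kappa$ from Proposition \ref{pointwise}. For some constant $K$, on the support of $F$ we have
\[
|\grad F|_g\le Kf^2,\qquad|\grad F|_g\le e^{K\eps}f^K|\grad F|.
\]
Apply Proposition \ref{slab} with $Q=\max\{p,\ \eps^{-1}\sqrt{\log(1/\eps)}\}$, and define $\tilde F=\int_0^F\sigma$. Then
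\[
\tilde F(y)-\tilde F(x)\ge e^{-C\eps-CQ\delta}.
\]
By H\"older's inequality with respect to $\omega_1\,dv_g$,
\begin{align*}
c_p\|\grad\tilde F\|_{L^p(g)}&\le e^{K\eps}\Big(\int\big(\sigma(F)f^K\big)^Q\omega_1\,dv_g\Big)^{1/Q}\Big(\int\omega_1\,dv_g\Big)^{1/p-1/Q}\\
&\le e^{C\eps}\big(C\eps^{-6}\big)^{1/Q}.
\end{align*}
Hence
\[
\log(d_p/c_p)\ge-C\big(\eps+Q\delta+Q^{-1}\log(1/\eps)\big)\ge-C\E,
\]
because $\log p\ge\frac12\log(1/\eps)$. This proves \eqref{ratio}.

\emph{The remaining assertions.} Let $\E\le1$, and take $\Phi=\Phi_{B(x,1)}-\Phi_{B(x,1)}(x)$. By \eqref{ratio}, $\B_p(x,1)$ lies between the Green's balls of radii $c_p^{-p/(p-3)}e^{\pm C\E}$. The volume estimate thus follows from Proposition \ref{deficit}. On $B(x,C)$, \eqref{holder} gives
\[
\big||\Phi(y)-\Phi(z)|^{1-3/p}-b(y,z)^{1-3/p}\big|\le C\eps,
\]
since $t^{1-3/p-C\eps}\log(1/t)$ is bounded for small $t$. Together with \eqref{ratio}, this is the distance estimate. The inclusions follow from it, from \eqref{holder}, and from the surjectivity of $\Phi$.
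\end{proof}

\section{Sharpness of the Estimates}\label{sec:ex}

We use cylindrical coordinates $(r,\vartheta,t)$ on $\R^3$, and apply the previous section with $p_0=4$. Fix a compactly supported cut-off function $\chi=\chi_1(r)\chi_2(t)\ge0$ which equals $1$ for $r\le1$, $|t|\le3$. Let $\alpha>0$ be small and $L$ large. Let $h(r)$ be smooth and convex, vanishing near $0$, and of one of two types:
\begin{enumerate}
\item[(I)] $h''$ is supported in $[e^{-L},2e^{-L}]$ and $\int h''=\alpha$. In this case we require $\alpha L\le c_0$, for a small constant $c_0$.
\item[(II)] $h''$ is supported in $[e^{-L-1},1]$ and $h''\le\alpha/(2Lr)$, with equality on $[e^{-L},\frac12]$.
\end{enumerate}
Define
\[
g_1=dr^2+dt^2+J^2d\vartheta^2,\qquad J=r-\chi h.
\]
This metric is Euclidean outside a fixed compact set, and $g_1=(1+O(\alpha))g_\euc$. Its scalar curvature is
\begin{equation}\label{scal}
R_1=-2(J_{rr}+J_{tt})/J=2\chi h''/J+O(\alpha).
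\end{equation}

\begin{lem}\label{yam}
For all $F\in C_c^\infty$ we have $\int(|\grad F|_{g_1}^2+\frac18R_1F^2)\,dv_1\ge(\Lambda-C\alpha)\|F\|_{L^6(g_1)}^2$. For type {\rm(I)}, $C\alpha$ may be replaced by $C\alpha^2L$.
\end{lem}

\begin{proof}
The first claim follows from \eqref{scal}. For the second, conformal invariance lets us replace $g_1$ by the conformal metric with Euclidean volume form. Write its inverse as $\delta^{ij}+m^{ij}$. Then
\[
|m|\le C\alpha,\qquad\operatorname{tr}m=O(\alpha^2),\qquad|\partial m|\le C\alpha\zeta,
\]
where $\zeta$ equals $1/r$ on the part of a fixed compact set with $r\ge e^{-L}$, and vanishes elsewhere. The scalar curvature is $-\partial_i\partial_jm^{ij}+O(|\partial m|^2)$. So the quadratic form equals
\[
\|\grad F\|_2^2+\mathcal L(F,F)+O(\alpha^2\|\zeta F\|_2^2),
\]
where $\mathcal L$ is the symmetric bilinear form with $\mathcal L(F,F)=\int(m^{ij}F_iF_j+\tfrac14\partial_im^{ij}FF_j)$.

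By the theorem of Bianchi and Egnell \cite{BE}, we can write $F=U+V$, where $U$ is a Euclidean optimizer or zero, and
\[
\|\grad F\|_2^2-\Lambda\|F\|_6^2\ge c\|\grad V\|_2^2.
\]
The tensor $3U_iU_j-UU_{ij}$ is a multiple of the identity. Integrating by parts, we get $|\mathcal L(U,U)|\le C\alpha^2\|\grad U\|_2^2$.

The integral of $U^2$ along any line is at most $C\|\grad U\|_2^2$. Hence $\|\zeta U\|_2\le C\sqrt L\|\grad U\|_2$. By scaling and rearrangement in horizontal planes, $\|r^{-1}\grad U\|_{6/5}\le C\|\grad U\|_2$. The logarithmic Hardy inequality in these planes gives $\|\zeta V\|_2\le CL\|\grad V\|_2$. Consequently,
\[
|\mathcal L(U,V)|\le C\alpha\sqrt L\,\|\grad U\|_2\|\grad V\|_2,\qquad|\mathcal L(V,V)|\le C\alpha L\|\grad V\|_2^2.
\]
As $\alpha L\le c_0$, the quadratic form is at least
\[
\Lambda\|F\|_6^2+\tfrac c2\|\grad V\|_2^2-C\alpha^2L\|\grad U\|_2^2.
\]
Finally, use $\|\grad U\|_2\le C\|F\|_6+C\|\grad V\|_2$.
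\end{proof}

By Lemma \ref{yam}, there is a positive solution of $8\lap_{g_1}\phi=R_1\phi$ with $\phi\to1$ at infinity. The metric $g=\phi^4g_1$ is scalar flat and asymptotically flat. It is $C\alpha$-admissible, and for type (I) it is $C\alpha^2L$-admissible. Let $x=0$, $y=e_3$, and let $\mathcal T$ be the tube $\{r\le e^{-L},\ |t|\le2\}$.

\begin{lem}\label{phi}
We have $1-C\alpha\log(2+1/r)\le\phi\le1+C\alpha$. Moreover, for type {\rm(I)},
\[
\phi\le1-c_1\alpha L\ \text{ on }\mathcal T,\qquad b(x,y)\ge1-C\alpha\sqrt L,
\]
and for type {\rm(II)},
\[
\phi\le6e^{-\sqrt{\alpha L}/8}\ \text{ on }\mathcal T,\qquad b(x,y)\ge c.
\]
\end{lem}

\begin{proof}
The Green's function $G_1$ of $\lap_{g_1}$ is comparable to $|z-w|^{-1}$ by \cite{LSW}. The general bounds follow from \eqref{scal} and the formula $\phi=1-\frac18\int G_1R_1\phi\,dv_1$.

For type (I), the same formula gives first $\phi\ge1-C\alpha L\ge\frac12$, and then $1-\phi\ge c\alpha L-C\alpha$ on $\mathcal T$. Let $F_0$ and $\omega$ correspond to $p=4$. By Lemma \ref{weight}(iii), the function $\log(2+1/r)$ is $\omega$-integrable. So
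\[
c_4^4\|\grad F_0\|_{L^4(g)}^4\le(1+C\alpha)\int\phi^{-2}\omega\le1+C\alpha.
\]
Thus $d_4(x,y)\ge(1-C\alpha)c_4$, and Theorem \ref{main} with $p=4$ bounds $b(x,y)$ from below.

For type (II), let $s(r)=\int_{e^{-L}}^rdr/(r-h)$ and $\gamma^2=\alpha/(16L)$. Where $\chi=1$ we have $\lap_{g_1}=J^{-2}\partial_s^2+\partial_t^2$, and $J^2R_1/8\ge\gamma^2$ for $e^{-L}\le r\le\frac12$. Hence, for $|t_0|\le2$, the function
\[
\frac{3\cosh(\gamma\max\{s,0\})}{\cosh(\gamma s(1/2))}+3\big((t-t_0)^2-r^2\big)
\]
is a supersolution on $\{r\le\frac12,\ |t-t_0|\le1\}$. It is at least $2$ on the boundary. Since $s(1/2)\ge L/2$, the maximum principle gives the bound on $\mathcal T$.

Next, $R_1\le C\alpha/r^2$, so $\sqrt r$ is a subsolution away from the axis. On the boundary of a large fixed cylinder, the formula for $\phi$ gives $\phi\ge\frac12$. Hence $\phi\ge c\sqrt r$ inside it, and $\phi^{-2}$ has bounded integral there. Testing with $\min\{|z|,1\}$ gives $d_4(x,y)\ge c$. Theorem \ref{main} then gives $b(x,y)\ge c$.
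\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For $X=X_0$ or $X=X_w$, H\"older's inequality gives
\begin{equation}\label{flow}
d_p(x,y)\le e^{C\alpha}\Big(\int\phi^{\frac{2p-6}{p-1}}|X|^{p'}\Big)^{1/p'}.
\end{equation}
The exponent of $\phi$ lies in $[1,2]$, since $p$ is large. Let $c_*$ be a small constant. We choose $\alpha^2L=c_*\delta$ for type (I) and $\alpha=c_*\delta$ for type (II), so that $g$ is $\delta$-admissible. Write $\Xi$ for the logarithm in the statement.

\emph{Example 1.} Let $p\delta\le1$, and use type (I) with $L=\frac14\log p$. We claim that $\mathcal T$ carries half of the mass of $\omega$. Let $H=\frac12(|z|-|z-e_3|)$, and let $d$ be the distance to the segment $[0,e_3]$. Then $|\grad H|\le1-c\min\{d^2,1\}$ and $|\grad H|\le C/|z|$. Since $H(y)-H(x)=1$,
\[
1\le\int|X_0||\grad H|\le c_p\Big(\int|\grad H|^{p'/2}\omega\Big)^{1/p'}\Big(\int|\grad H|^{p/2}\Big)^{1/p}.
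\]
The last integral is bounded. By \eqref{cp}, it follows that $\int\min\{d^2,1\}\,\omega\le C(\log p)/p$, and the claim follows from Chebyshev's inequality. Now \eqref{flow} with $X=X_0$ and Lemma \ref{phi} give
\[
\Xi\le-c\alpha L+C\alpha\sqrt L\le-c\sqrt{\delta\log p}.
\]

\emph{Example 2.} Use type (I) with $\alpha=8/(c_1p)$, so that $L=c_2p^2\delta$ for a constant $c_2$. This is allowed when $p\delta\le c_3$, for a small constant $c_3\le1$, and $L\ge\log p$. Take $X=X_w$ with $w=e^{-L}$, which is supported in $\mathcal T$. By \eqref{spindle} and \eqref{flow},
\begin{equation}\label{short}
\log d_p(x,y)\le C\alpha-c_1\alpha L+e^{-2L}+\frac{2L+C}p\le-\frac{5L}p.
\end{equation}
With \eqref{cp} and Lemma \ref{phi}, this gives $\Xi\le-4L/p=-4c_2\,p\delta$.

\emph{Example 3.} Let $p\delta\ge C_4$, for a large constant $C_4$. Use type (II) with $L=p^2\alpha/1024$, and again take $X=X_w$ with $w=e^{-L}$. Then
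\[
\Xi\le C+\frac{2L}p-\frac{\sqrt{\alpha L}}8=C-\frac{p\alpha}{512}\le-c\,p\delta.
\]

If $p\delta\le c_3$, use Example 1 when $c_2p^2\delta\le\log p$, and Example 2 otherwise. If $p\delta\ge C_4$, use Example 3. In each case the term obtained is comparable to $\E$. In the remaining range, replace $\delta$ by $c_3/p$, which changes $\E$ by a bounded factor.
\end{proof}

\begin{proof}[Proof of Corollary \ref{threshold}]
If $p_i\delta_i\to0$, then $\E(p_i,\delta_i)\to0$ and Theorem \ref{main} applies after scaling.

Otherwise, pass to a subsequence with $p_i\delta_i\ge\beta$, where $0<\beta\le c_3$. Let $g_i$ be Example 2 for the parameters $\beta/\delta_i$ and $\delta_i$. The estimate \eqref{short} persists, with the same right side, for every larger exponent including $\infty$. So $d_{p_i}(0,e_3)\le e^{-5c_2\beta}$.

Since $\phi_i\le1+o(1)$, we have $d_{p_i}\le(1+o(1))d_{p_i,\euc}$. Thus a subsequence of $d_{p_i}$ converges locally uniformly to a pseudo-metric $d$ on $\R^3$ with $d(z,w)\le|z-w|$ and $d(0,e_3)<1$. Away from the axis, $g_i\to g_\euc$ locally uniformly. Testing with $\min\{|\cdot-z|,s\}$ for small $s$ shows that $d$ is locally Euclidean there.

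Suppose that the balls $\B_{p_i}(0,10)$ converged to a Euclidean ball. Taking a limit of Gromov-Hausdorff approximations, we would obtain a map $\Psi\colon\{|z|<5\}\to\R^3$ with $|\Psi(z)-\Psi(w)|=d(z,w)$. This map is continuous. It is a local isometry on the complement of the axis, which is connected and dense. So $\Psi$ is a rigid motion, contradicting $d(0,e_3)<1$.
\end{proof}

\end{document}
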